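\documentclass[12pt, onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{\bf Theorem}
\newtheorem{corollary}{\bf Corollary}
\newcommand{\Ex}{\mathbb{E}}

\begin{document}
\title{A Short Proof of the Error Exponent of Concatenated Fountain Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of Wang and Luo's theorem on the error exponent achievable with linear complexity by one-level concatenated fountain codes over a discrete memoryless channel. The proof combines a counting argument, Gallager's random coding calculation and the generating function of one binomial variable. It also gives a strictly larger exponent for the same codes at every positive rate below capacity.
\end{abstract}

\section{Introduction}\label{SectionI}

In fountain communication \cite{Byers98}, a message is encoded into an unending stream of channel symbols, of which the receiver sees an arbitrary subset. The transmitter does not know this subset. Rate and reliability are therefore measured against the number of symbols received.

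LT codes \cite{Luby02} and Raptor codes \cite{Shok06} are efficient fountain codes for erasure channels. For noisy memoryless channels, Shamai, Telatar and Verd\'{u} \cite{Shamai07} proved that fountain capacity equals Shannon capacity. Their random codes have exponentially small error probability, but take exponential time to decode.

For block codes, Forney \cite{Forney66} obtained exponential error decay in polynomial time by concatenation and generalized minimum distance (GMD) decoding. The near maximum distance separable (MDS) outer codes of Guruswami and Indyk \cite{Guruswami05} reduce the time to linear; see also \cite{Roth06}, \cite{WangBZ}. Wang and Luo \cite{WangLuo} carried this construction over to fountain communication by letting a random switch choose the inner code that supplies each transmitted symbol. Their main result \cite[Theorem 2]{WangLuo} is an explicit error exponent that these codes approach with linear complexity. The difficulty is that the inner codes receive unequal, dependent numbers of symbols. The proof in \cite{WangLuo}, the only one we know of, quantizes these numbers and estimates the probability of each empirical distribution by a Gaussian approximation. It then invokes Forney's GMD criterion and his analysis of reliability weights, solves a minimax problem over probability densities, and appeals to \cite{WangBZ} for a linear-time GMD decoder.

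In this paper, we prove the theorem without any of these steps. Let $d$ be slightly smaller than the distance of the outer code, and let $\lambda_k$ be the likelihood ratio of the best wrong codeword to the true codeword in the $k$th inner code. We show by counting that decoding succeeds whenever every $d$ of the $\lambda_k$ have product less than one. Gallager's bound for such a product involves only the \emph{total} number of symbols received by those $d$ inner codes, and this total is binomial. A union bound finishes the proof. We quote only two results: the existence of the outer codes, which \cite{WangLuo} also assumes, and linear-time selection \cite{Blum73}.

Several ingredients have earlier sources. The encoder is that of \cite{WangLuo}. The moment calculation is Gallager's \cite{Gallager65}, and Forney applied such moments to reliability information in \cite{Forney66}, \cite{Forney68}. Erasing the least reliable symbols in successive trials is Forney's GMD decoding, and versions with few trials were studied in \cite{Kovalev86}, \cite{Weber03}, \cite{WangBZ}. The ratio of the two largest likelihoods is a standard reliability measure \cite{Forney68}, \cite{Yamamoto80}. Our product condition is a likelihood-ratio form of the acceptance criterion of Taipale and Pursley \cite{Taipale91}, and we prove it directly. Our contribution is to take a union bound over this condition, which removes the individual inner code lengths from the analysis.

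Section \ref{SectionII} recalls the model, and Section \ref{SectionIII} states the moment bound for a single random fountain code. Section \ref{SectionIV} describes the concatenated scheme and states the theorem and its improvement. Section \ref{SectionV} concludes, and the proofs are collected in the Appendix. All logarithms are natural.

\section{Fountain Communication Model}\label{SectionII}

We work in the model of \cite{Shamai07}, \cite{WangLuo}. The channel is memoryless, with finite alphabets and transition probabilities $p(y|x)$. Its fountain capacity $\mathcal{C}_F$ is its Shannon capacity. A code of rate $R>0$ for $N$ received symbols maps each of $\lfloor e^{NR}\rfloor$ messages to an infinite input sequence, using randomness shared by the encoder and the decoder. The decoder observes the outputs $y_l$ at the times $l$ in a set $\mathcal{N}$, called the schedule. The schedule is known to the decoder but not to the encoder. It is arbitrary, but does not depend on the shared randomness or on the noise. With $w$ the message and $\hat{w}$ its estimate, the error probability is
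\begin{equation}\label{ErrorProb}
P_e(N)=\max_{w}\ \sup_{\mathcal{N}:\,|\mathcal{N}|\ge N}\Pr\{\hat{w}\neq w\mid w,\mathcal{N}\}.
\end{equation}
An exponent $E$ is \emph{arbitrarily approached} at rate $R$ if, for each $\epsilon>0$, some sequence of codes of rate $R$ with $N\to\infty$ has $\liminf\left[-\frac{1}{N}\log P_e(N)\right]\ge E-\epsilon$.

Complexity counts arithmetic operations, comparisons and memory accesses, including accesses to the shared randomness. The implied constants may depend on the channel, $R$ and $\epsilon$.

\section{Random Fountain Codes}\label{SectionIII}

A random fountain code with $q\ge2$ codewords is an array of independent symbols $x_l(a)$, $l\ge1$, $a\in\{1,\dots,q\}$, each with distribution $p_X$. Suppose that codeword $\xi$ is sent and the outputs are observed at a fixed finite set $T$ of times, possibly empty. Define
\begin{equation}\label{Lambda}
L(a)=\prod_{l\in T}p(y_l|x_l(a)),\qquad \lambda=\max_{a\ne\xi}\frac{L(a)}{L(\xi)}.
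\end{equation}
With probability one, $L(\xi)>0$. Gallager's function is
\begin{equation}\label{E0}
E_0=E_0(\rho,p_X)=-\log\sum_y\Big(\sum_x p_X(x)p(y|x)^{\frac{1}{1+\rho}}\Big)^{1+\rho},
\end{equation}
and Jensen's inequality shows that $E_0\ge0$ for $\rho\ge0$.

\begin{theorem}\label{Theorem1}
For $0<\rho\le1$,
\begin{equation}\label{Moment}
\Ex\left[\lambda^{\frac{\rho}{1+\rho}}\right]\le q^{\rho}e^{-|T|E_0}.
\end{equation}
\end{theorem}

This is the calculation behind the random coding bound \cite{Gallager65}. We repeat it in Appendix \ref{ProofTheorem1}.

\section{Concatenated Fountain Codes}\label{SectionIV}

The outer code comes from the following result of Guruswami and Indyk \cite{Guruswami05}. For every $r_o\in(0,1)$ and every sufficiently small $\zeta>0$, there is an infinite family of codes of rate at least $r_o$ over an alphabet of fixed size $q_0=q_0(r_o,\zeta)$. A member of length $N_o$ can be encoded in time $O(N_o)$, and decoded in time $O(N_o)$ from any $t$ errors and $s$ erasures with
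\begin{equation}\label{Outer}
2t+s\le(1-r_o-\zeta)N_o.
\end{equation}
Stacking a fixed number $b$ of codewords, and reading each column as one symbol, gives codes with the same properties over an alphabet of size $q_0^b$.

Let $N=N_oN_i$, where $N_i$ is a fixed positive integer. As the outer alphabet size $q$, take the least power of $q_0$ that is at least $e^{N_iR/r_o}$. The outer code then has at least $q^{r_oN_o}\ge e^{NR}$ codewords, and
\begin{equation}\label{Alphabet}
q\le q_0e^{N_iR/r_o}.
\end{equation}

The encoder maps the message to an outer codeword $\boldsymbol{\xi}=(\xi_1,\dots,\xi_{N_o})$. For each time $l$, the shared randomness supplies a switch position $I_l$, uniform on $\{1,\dots,N_o\}$, and symbols $x_l(1),\dots,x_l(q)$ with distribution $p_X$. All these variables are independent. The symbol sent at time $l$ is $x_l(\xi_{I_l})$. This is the one-level concatenated fountain code of \cite{WangLuo}, indexed by time. There, $x_l(\cdot)$ is the first unused column of the random codebook of inner code $I_l$; since no column is used twice, the joint distribution is the same.

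The decoder keeps the first $N$ received symbols. Let $T_k$ be the set of their times $l$ with $I_l=k$, and let $L_k(a)=\prod_{l\in T_k}p(y_l|x_l(a))$. Put $h=\lceil\zeta N_o\rceil$. We use the following form of GMD decoding, which needs only a ranking of the positions in place of the optimized weights used in \cite{WangLuo}.
\begin{enumerate}
\item For each $k$, find a maximizer $\hat{\xi}_k$ of $L_k$ and compute
\[
\beta_k=\max_{a\ne\hat{\xi}_k}\frac{L_k(a)}{L_k(\hat{\xi}_k)}\in[0,1].
\]
\item For each multiple $s$ of $h$ with $0\le s\le N_o$, erase from $(\hat{\xi}_1,\dots,\hat{\xi}_{N_o})$ the $s$ positions with the largest $\beta_k$, breaking ties by index, and run the outer decoder.
\item Among the outer codewords $\boldsymbol{c}$ found in these trials, output one that maximizes $\prod_kL_k(c_k)$. If none is found, declare an error.
\end{enumerate}

\begin{theorem}[Wang and Luo \cite{WangLuo}]\label{Theorem2}
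Let $0<R<\mathcal{C}_F$. One-level concatenated fountain codes arbitrarily approach the exponent
\begin{equation}\label{EFC}
E_{Fc}(R)=\max_{p_X,\ \frac{R}{\mathcal{C}_F}\le r_o\le1,\ 0\le\rho\le1}(1-r_o)\left(-\rho\frac{R}{r_o}+E_0\left[1-\frac{1+r_o}{2}E_0\right]\right),
\end{equation}
where $E_0=E_0(\rho,p_X)$. They do so with encoding time linear in the number of symbols transmitted and decoding time linear in the number received.
\end{theorem}

We prove Theorem \ref{Theorem2} in Appendix \ref{ProofTheorem2}. The argument passes through a larger exponent, which we record separately.

\begin{corollary}\label{Corollary1}
Theorem \ref{Theorem2} remains true with $E_{Fc}(R)$ replaced by
\begin{equation}\label{EFCStar}
E^*_{Fc}(R)=\max_{p_X,\ \frac{R}{\mathcal{C}_F}\le r_o\le1,\ 0\le\rho\le1}\left\{-\log\left(r_o+(1-r_o)e^{-E_0}\right)-(1-r_o)\rho\frac{R}{r_o}\right\}.
\end{equation}
Moreover, $E^*_{Fc}(R)>E_{Fc}(R)$ for all $0<R<\mathcal{C}_F$.
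\end{corollary}

Appendix \ref{ProofCorollary1} contains the proof. As an illustration, take the binary symmetric channel with crossover probability $0.1$, where the largest value of $E_0$ is $u=\log(5/4)$. As $R\to0$, $E_{Fc}(R)$ tends to $u-u^2/2\approx0.198$, while $E^*_{Fc}(R)$ tends to $u\approx0.223$.

Treating the switch exactly also avoids an inaccuracy in the Gaussian approximation. Part I of the proof in \cite{WangLuo} bounds below by $\frac{1}{2N_o}\sum_k(z_k-1)^2$ the exponent of the probability of the normalized lengths $z_k=|T_k|/N_i$, up to a vanishing quantization error. If a given quarter of the $z_k$ equal $4$ and the rest equal $0$, that bound is $3/2$. But this event has probability $N!\,((4N_i)!)^{-N_o/4}N_o^{-N}$, whose exponent tends to $\log4<3/2$ as $N_o$ and then $N_i$ tend to infinity. Our proof shows that the theorem itself is unaffected.

\section{Conclusions}\label{SectionV}

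We gave a short proof of the error exponent theorem for one-level concatenated fountain codes with linear complexity. A decoding error forces some $d$ inner likelihood ratios to have product at least one, and the random switch enters the bound on this event through a single binomial variable. The resulting bound holds at finite lengths and has a strictly larger exponent than the one in \cite{WangLuo}.

\appendix

\subsection{Proof of Theorem \ref{Theorem1}}\label{ProofTheorem1}
\begin{IEEEproof}
Put $\sigma=1/(1+\rho)$ and $f(y)=\sum_xp_X(x)p(y|x)^{\sigma}$. Bounding the maximum by a sum gives
\[
\lambda^{\sigma\rho}\le L(\xi)^{-\sigma\rho}\Big(\sum_{a\ne\xi}L(a)^{\sigma}\Big)^{\rho}.
\]
Condition on the transmitted codeword and the outputs. The other codewords are independent of these, so each $L(a)^\sigma$ with $a\ne\xi$ has conditional mean $\prod_{l\in T}f(y_l)$. By Jensen's inequality for the concave function $v\mapsto v^\rho$, and since $1-\sigma\rho=\sigma$,
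\[
\Ex[\lambda^{\sigma\rho}]\le q^{\rho}\,\Ex\prod_{l\in T}\frac{f(y_l)^{\rho}}{p(y_l|x_l(\xi))^{\sigma\rho}}
=q^{\rho}\Big(\sum_{x,y}p_X(x)p(y|x)^{\sigma}f(y)^{\rho}\Big)^{|T|}=q^{\rho}e^{-|T|E_0}.
\]
\end{IEEEproof}

\subsection{Proof of Theorem \ref{Theorem2}}\label{ProofTheorem2}
\begin{IEEEproof}
Part I gives a deterministic condition for correct decoding. Part II bounds the probability that it fails, Part III reads off the exponent, and Part IV counts operations.

Fix $p_X$, $r_o\in(0,1)$ and $\rho\in(0,1]$. The omitted values $r_o=1$ and $\rho=0$ make the expressions in (\ref{EFC}) and (\ref{EFCStar}) zero. Take a small $\zeta\in(0,\frac{1-r_o}{2})$ and set $d=\lceil(1-r_o-2\zeta)N_o\rceil$. Since $(d-1)+(h-1)<(1-r_o-\zeta)N_o$, the outer decoder succeeds whenever
\begin{equation}\label{Radius}
2t+s\le(d-1)+(h-1).
\end{equation}
In particular it corrects $d-1$ erasures, so distinct outer codewords differ in at least $d$ positions.

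Fix the transmitted outer codeword $\boldsymbol{\xi}$ and a schedule with $|\mathcal{N}|\ge N$, and let
\[
\lambda_k=\max_{a\ne\xi_k}\frac{L_k(a)}{L_k(\xi_k)}.
\]

{\bf Part I: } We claim that the decoder outputs $\boldsymbol{\xi}$ if
\begin{equation}\label{Condition}
\prod_{k\in S}\lambda_k<1\qquad\text{for every }S\subseteq\{1,\dots,N_o\}\text{ with }|S|=d.
\end{equation}

If $\hat{\xi}_k=\xi_k$, then $\lambda_k=\beta_k$. Otherwise $\lambda_k=L_k(\hat{\xi}_k)/L_k(\xi_k)\ge1$ and $\beta_k\ge L_k(\xi_k)/L_k(\hat{\xi}_k)$. Hence
\begin{equation}\label{Compare}
\lambda_k\ge\beta_k\ \text{ for all }k,\qquad\quad \lambda_k\ge1\ \text{ and }\ \lambda_k\beta_k\ge1\ \text{ if }\hat{\xi}_k\ne\xi_k.
\end{equation}

Sort the ratios as $\lambda_{(1)}\ge\dots\ge\lambda_{(N_o)}$. Condition (\ref{Condition}) gives $\prod_{i=1}^d\left(\lambda_{(i)}\lambda_{(d+1-i)}\right)<1$, so there are indices $i\le j$ with
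\[
i+j=d+1,\qquad\lambda_{(i)}\lambda_{(j)}<1.
\]
In particular $\lambda_{(j)}<1$. Erase the positions with $\beta_k>\lambda_{(j)}$. Let $s$ be their number, and let $t$ be the number of unerased errors. By (\ref{Compare}), all of these $s+t$ positions have $\lambda_k>\lambda_{(j)}$, so
\[
s+t\le j-1.
\]
Each unerased error has $\lambda_k\lambda_{(j)}\ge\lambda_k\beta_k\ge1>\lambda_{(i)}\lambda_{(j)}$, and hence $\lambda_k>\lambda_{(i)}$, so
\[
t\le i-1.
\]
Adding the two bounds gives $2t+s\le d-1$. The erased positions are the $s$ with the largest $\beta_k$, and rounding $s$ up to a multiple of $h$ adds at most $h-1$ erasures and no errors. Thus one trial in Step 2 satisfies (\ref{Radius}) and finds $\boldsymbol{\xi}$.

Any other outer codeword $\boldsymbol{c}$ differs from $\boldsymbol{\xi}$ in $m\ge d$ positions. Since $\lambda_{(d)}\le\lambda_{(j)}<1$,
\[
\prod_{k=1}^{N_o}\frac{L_k(c_k)}{L_k(\xi_k)}\le\lambda_{(1)}\cdots\lambda_{(m)}\le\lambda_{(1)}\cdots\lambda_{(d)}<1.
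\]
So Step 3 selects $\boldsymbol{\xi}$, which proves the claim.

{\bf Part II: } Fix a set $S$ of size $d$, and put $\delta=d/N_o$. Given the switch positions, the $T_k$ are fixed disjoint sets. The $\lambda_k$ are then independent, and Theorem \ref{Theorem1} applies to each of them. The total $n_S=\sum_{k\in S}|T_k|$ counts how many of $N$ fixed times have $I_l\in S$, so it is binomial with parameters $N$ and $\delta$. By Markov's inequality,
\[
\Pr\Big\{\prod_{k\in S}\lambda_k\ge1\Big\}\le\Ex\prod_{k\in S}\lambda_k^{\frac{\rho}{1+\rho}}\le q^{\rho d}\,\Ex\left[e^{-n_SE_0}\right]=q^{\rho d}\left(1-\delta+\delta e^{-E_0}\right)^N.
\]
There are at most $2^{N_o}$ sets $S$, and the bound depends on neither the message nor the schedule. Therefore
\begin{equation}\label{Finite}
P_e(N)\le2^{N_o}q^{\rho d}\left(1-\delta+\delta e^{-E_0}\right)^N.
\end{equation}

{\bf Part III: } By (\ref{Alphabet}), $q^{\rho d}\le q_0^{N_o}e^{N\delta\rho R/r_o}$. So (\ref{Finite}) gives
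\[
-\frac1N\log P_e(N)\ge-\log\left(1-\delta+\delta e^{-E_0}\right)-\delta\rho\frac{R}{r_o}-\frac{\log(2q_0)}{N_i}.
\]
Choose $\zeta$ small, which fixes $q_0$, and then fix a large $N_i$. As $N_o\to\infty$ we have $\delta\to1-r_o-2\zeta$. Hence the codes arbitrarily approach the exponent
\begin{equation}\label{G}
-\log\left(r_o+(1-r_o)e^{-E_0}\right)-(1-r_o)\rho\frac{R}{r_o}.
\end{equation}
The inequalities $-\log(1-v)\ge v$ for $v<1$ and $1-e^{-v}\ge v-v^2/2$ for $v\ge0$ give
\begin{equation}\label{Elementary}
-\log\left(r_o+(1-r_o)e^{-E_0}\right)\ge(1-r_o)\left(1-e^{-E_0}\right)\ge(1-r_o)E_0\left[1-\frac{E_0}{2}\right].
\end{equation}
Since $\frac12\le\frac{1+r_o}{2}$, the exponent (\ref{G}) is at least the expression maximized in (\ref{EFC}). Optimizing over $p_X$, $r_o$ and $\rho$ shows that $E_{Fc}(R)$ is arbitrarily approached.

{\bf Part IV: } The numbers $\zeta$, $N_i$ and $q$ are constants. The encoder spends $O(N_o)$ operations on the outer code and $O(1)$ on each transmitted symbol. In Step 1 of the decoder, each received symbol updates $q$ likelihoods, so the cost is $O(N)$ however the symbols are spread over the inner codes. Step 2 has at most $1+1/\zeta$ trials. The element of any given rank in a list of $N_o$ items can be found in time $O(N_o)$ \cite{Blum73}, so each erasure set is found in that time. Running the outer decoder (stopped if it exceeds its time bound), re-encoding its output and computing the product in Step 3 also cost $O(N_o)$ per trial. The total is $O(N)$.\footnote{Exact real arithmetic is not essential. Let the decoder round each nonzero $p(y|x)$ down to an integer power of $e^{\eta}$, for a small fixed $\eta>0$. Every nonzero likelihood is then represented by an integer of $O(\log N)$ bits. Part I applies unchanged to the rounded likelihoods. Rounding multiplies each product in (\ref{Condition}) by at most $e^{\eta N}$, so the exponent obtained from Part II falls by at most $\eta$.}
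\end{IEEEproof}

\subsection{Proof of Corollary \ref{Corollary1}}\label{ProofCorollary1}
\begin{IEEEproof}
The first assertion follows by optimizing (\ref{G}). For the second, a capacity-achieving $p_X$ has $E_0=\rho\,\mathcal{C}_F+O(\rho^2)$ as $\rho\to0$ \cite{Gallager65}. Taking $R/\mathcal{C}_F<r_o<1$ and $\rho$ small shows that $E_{Fc}(R)>0$. A maximizer in (\ref{EFC}) therefore has $0<r_o<1$ and $E_0>0$. At that maximizer, (\ref{Elementary}) shows that (\ref{G}) exceeds $E_{Fc}(R)$ by at least $r_o(1-r_o)E_0^2/2>0$.
\end{IEEEproof}

\end{document}
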